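# Sinkhorn Divergences Dominate Gaussian-Smoothed Transport and Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feydy et al. (2019) proved that, on a compact space, the Sinkhorn divergence $S_\varepsilon$ is positive definite, is convex in each variable and metrizes the convergence in law. We prove sharp forms of these three properties without compactness.

For the quadratic cost, convolve both measures with a Gaussian of variance $\varepsilon/2$. We show that $S_\varepsilon$ is at least the squared Wasserstein distance between the blurred measures, and at least $\varepsilon/2$ times their symmetrized relative entropy. It is also strongly convex relative to the blurred entropy. The constants and the variance are optimal and dimension-free, and the bounds extend to all costs of negative type. We also find the volume growth threshold for metrization. As an application, the geodesic Sinkhorn distance converges to the Wasserstein distance with an error $O(\sqrt\varepsilon)$.

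## 1 Introduction

When a model $\alpha$ is fitted to a target distribution $\beta$, training stops at a small but nonzero value of the loss. Positive definiteness alone gives no estimate of how far $\alpha$ then is from $\beta$. This paper provides such estimates for the losses derived from entropic optimal transport (OT).

**Sinkhorn divergences.** Given a cost $C$ on a space $\mathcal X$ and $\varepsilon\ge0$, let

$$\mathrm{OT}_\varepsilon(\alpha,\beta)=\inf_\pi\int C\,d\pi+\varepsilon\,\mathrm{KL}(\pi|\alpha\otimes\beta),$$

where $\pi$ ranges over the couplings of $\alpha$ and $\beta$. The Sinkhorn divergence (Genevay et al., 2018) is

$$S_\varepsilon(\alpha,\beta)=\mathrm{OT}_\varepsilon(\alpha,\beta)-\tfrac12\mathrm{OT}_\varepsilon(\alpha,\alpha)-\tfrac12\mathrm{OT}_\varepsilon(\beta,\beta).$$

We write $k_\varepsilon=e^{-C/\varepsilon}$ and $\|\xi\|_k^2=\iint k\,d\xi\,d\xi$. As $\varepsilon$ runs from $0$ to $\infty$, $S_\varepsilon$ goes from $\mathrm{OT}_0$ to the Maximum Mean Discrepancy (MMD) loss $\frac12\|\alpha-\beta\|^2_{-C}$ (Ramdas et al., 2017).

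### 1.1 Previous works

**Qualitative guarantees.** Theorem 1 of Feydy et al. (2019) assumes that $\mathcal X$ is compact, that $C$ is Lipschitz and that $k_\varepsilon$ is a positive universal kernel. Séjourné et al. (2019) extended it to unbalanced transport. For the quadratic cost, Janati et al. (2020) proved convexity on sub-Gaussian measures. Minh (2021) treated Gaussian measures on Hilbert spaces, where Sinkhorn convergence is weaker than Wasserstein convergence. Aubin-Frankowski et al. (2026) derive nonnegativity for costs of negative type from midpoint decompositions.

**Lower bounds.** Three kinds of estimate are known.

- Séjourné et al. (2019) bound $S_\varepsilon$ from below by $\frac\varepsilon2\|e^{f_\alpha/\varepsilon}\alpha-e^{f_\beta/\varepsilon}\beta\|_{k_\varepsilon}^2$. The self-transport potentials $f_\alpha,f_\beta$ in this formula are implicit, nonlinear functions of the measures.
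- For the quadratic cost, $S_\varepsilon$ dominates the squared distance between the means (Lavenant et al., 2024).
- For the same cost on $\mathbb R^D$, Feng (2026, Theorem 6.4) proves that $S_\varepsilon\ge(1-\frac1\theta)\mathrm{OT}_0-\frac{\varepsilon D}2\log(2\theta)$ for all $\theta>1$, in our normalization. This is effective for distant measures, but the right side is negative when $\mathrm{OT}_0\le\varepsilon D/2$.

**Geometry.** The square root of $S_\varepsilon$ violates the triangle inequality. Lavenant et al. (2024) therefore built a geodesic distance $d_\varepsilon$ from its Hessian, and showed formally that the metric tensor tends to that of OT as $\varepsilon\to0$. Mordant and Xu (2026) study this limit for finitely supported measures. To our knowledge, the convergence of $d_\varepsilon$ itself had not been proved.

### 1.2 Comparing Sinkhorn divergences with Gaussian smoothing

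We work under the following assumption.

**(H)** *The space $\mathcal X$ is Polish. The cost $C\ge0$ is continuous and symmetric, and vanishes exactly on the diagonal. The kernel $k_\varepsilon$ is positive semidefinite for every $\varepsilon>0$.*

Such costs are said to be of negative type. They include $\|x-y\|^p$ for $0<p\le2$ on any separable Hilbert space. Fix $o\in\mathcal X$. By a theorem of Schoenberg (1938), there is a continuous injection $\Phi:\mathcal X\to\ell^2$ such that

$$C(x,y)=\|\Phi(x)-\Phi(y)\|^2,\qquad\Phi(o)=0.$$

Let $\mathcal P_C$ be the set of probability measures whose moment $m(\alpha)=\int C(o,\cdot)\,d\alpha$ is finite.

**Blurred measures.** Let $X\sim\alpha$, and let $N$ be an independent sequence of i.i.d. $\mathcal N(0,\varepsilon/2)$ variables. We denote by $\alpha^\varepsilon$ the law of $\Phi(X)+N$ on $\mathbb R^{\mathbb N}$. For two laws on $\mathbb R^{\mathbb N}$, $W^2$ is the infimum of $\mathbb E\|Z-Z'\|_{\ell^2}^2$ over their couplings.

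For $C=\|x-y\|^2$ on $\mathbb R^D$, all coordinates after the first $D$ are pure noise and affect neither $W$ nor KL. In that case we simply take

$$\alpha^\varepsilon=\alpha*\gamma_{\varepsilon/2},\qquad\text{where }\gamma_s=\mathcal N(0,sI_D).$$

Then $W(\alpha^\varepsilon,\beta^\varepsilon)$ is the Gaussian-smoothed 2-Wasserstein distance (see Goldfeld and Greenewald, 2020; Block et al., 2022).

**Volume growth.** Let $B_R=\{x:C(o,x)\le R^2\}$, and let $\mathrm{cov}(R)$ be the least number of closed unit balls of the distance $\sqrt C$ that cover $B_R$. We set

$$\kappa=\limsup_{R\to\infty}R^{-2}\log\mathrm{cov}(R).$$

### 1.3 Contributions

**Theorem 1.** *Assume (H) and let $\varepsilon>0$. For all $\alpha,\beta\in\mathcal P_C$,*

$$S_\varepsilon(\alpha,\beta)\ \ge\ W^2(\alpha^\varepsilon,\beta^\varepsilon)\ \ge\ \tfrac12\|\alpha-\beta\|_{-C}^2,\tag{1}$$

$$S_\varepsilon(\alpha,\beta)\ \ge\ \tfrac\varepsilon2\big[\mathrm{KL}(\alpha^\varepsilon|\beta^\varepsilon)+\mathrm{KL}(\beta^\varepsilon|\alpha^\varepsilon)\big].\tag{2}$$

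*If $\alpha_0,\alpha_1\in\mathcal P_C$, $0<t<1$ and $\alpha_t=(1-t)\alpha_0+t\alpha_1$, then*

$$\begin{aligned}&(1-t)S_\varepsilon(\alpha_0,\beta)+tS_\varepsilon(\alpha_1,\beta)-S_\varepsilon(\alpha_t,\beta)\\&\qquad\ge\ \tfrac\varepsilon2\big[(1-t)\mathrm{KL}(\alpha_0^\varepsilon|\alpha_t^\varepsilon)+t\,\mathrm{KL}(\alpha_1^\varepsilon|\alpha_t^\varepsilon)\big].\end{aligned}\tag{3}$$

*In particular, $S_\varepsilon$ is positive definite and strictly convex in each variable on $\mathcal P_C$. If moreover the balls $B_R$ are compact and $\varepsilon\kappa<2$, then for $\alpha_n,\alpha\in\mathcal P_C$,*

$$S_\varepsilon(\alpha_n,\alpha)\to0\iff\alpha_n\rightharpoonup\alpha\ \text{ and }\ m(\alpha_n)\to m(\alpha).\tag{4}$$

We have $\kappa=0$ on compact spaces, and also on $\mathbb R^D$ with $C=\|x-y\|^p$, $0<p\le2$. In the latter case the whole theorem holds for every $\varepsilon$ and all measures with a finite $p$-th moment.

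The bounds (1) and (2) are classical with $\mathrm{OT}_0$ in place of $S_\varepsilon$. The first then says that the heat flow is a contraction, and the second expresses its regularizing effect (Bobkov et al., 2001). Theorem 1 shows that they hold with the same constants for $S_\varepsilon$, although $S_\varepsilon/\mathrm{OT}_0$ can be arbitrarily small.

Compared with Feydy et al. (2019), we assume no compactness, Lipschitz continuity or universality. We do require $k_\varepsilon$ to be positive at every $\varepsilon$, as it is in all of their examples, whereas their proof uses a single value. Section 3 shows that (1) needs this, and that the constants, the variance $\varepsilon/2$ and the threshold $\varepsilon\kappa<2$ are optimal. We do not revisit their differentiability statement. Section 4 draws consequences, including the convergence of $d_\varepsilon$ to the Wasserstein distance.

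## 2 Proof of Theorem 1

We write $S_\varepsilon$ as an exact sum of two relative entropies, and then reflect one end of the transport plan through a noisy midpoint. Standard tools are collected in Appendix A. The propositions are proved in Appendix B.

The map $\Phi$ is a Borel isomorphism onto its image, by the Lusin–Souslin theorem. To prove (1)–(3), we may thus assume that $\mathcal X=\ell^2$ and $C=\|x-y\|^2$, so that $\mathrm{OT}_0=W^2$.

### 2.1 Properties of the entropic cost

The following stability estimate is a case of the shadow construction of Eckstein and Nutz (2022).

**Proposition 1.** *The function $\sqrt{\mathrm{OT}_\varepsilon}$ is 1-Lipschitz in each variable with respect to $W$. Consequently, it suffices to prove (3), (2) and the first inequality of (1) for finitely supported measures on $\mathbb R^D$, with $D$ arbitrary.*

Let $\alpha,\beta$ be two such measures, and let $x,y$ range over their supports. The optimal plan has the form $\pi(x,y)=a(x)k_\varepsilon(x,y)b(y)$ with $a,b>0$. For $\mathrm{OT}_\varepsilon(\alpha,\alpha)$ it has the symmetric form $\pi_\alpha(x,x')=\mu_\alpha(x)k_\varepsilon(x,x')\mu_\alpha(x')$ (Feydy et al., 2019, Sections 2.1 and B.3). Substituting these plans in the objective gives

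$$F_\varepsilon(\alpha):=-\tfrac12\mathrm{OT}_\varepsilon(\alpha,\alpha)=\varepsilon\sum_x\alpha(x)\log\frac{\alpha(x)}{\mu_\alpha(x)},\tag{5}$$

$$S_\varepsilon(\alpha,\beta)=\varepsilon\sum_{x,y}\pi(x,y)\log\frac{\pi(x,y)}{\mu_\alpha(x)k_\varepsilon(x,y)\mu_\beta(y)}.\tag{6}$$

Feydy et al. call $F_\varepsilon$ the Sinkhorn negentropy.

### 2.2 Noisy midpoints and doubled plans

Let $\gamma(z)=(\pi\varepsilon)^{-D/2}e^{-\|z\|^2/\varepsilon}$ be the density of $N$, and set $g(x,u)=\gamma(u-2x)^{1/2}$. By the parallelogram identity,

$$k_\varepsilon(x,y)\,\gamma(u-x-y)=g(x,u)\,g(y,u).\tag{7}$$

For $(X,Y)\sim\pi$ independent of $N$, we set

$$U=X+Y+N.$$

By (7), $X$ and $Y$ are independent given $U$. This is the Markov property of the Schrödinger bridge at its midpoint $U/2$ (Léonard, 2013). The same construction applied to $\pi_\alpha$ gives the probability density

$$Q_\alpha(x,x',u)=\pi_\alpha(x,x')\,\gamma(u-x-x')=\mu_\alpha(x)g(x,u)\,\mu_\alpha(x')g(x',u).\tag{8}$$

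**Definition 1 (Doubling).** Let $p(x,u)$ be a probability density with $u$-marginal $\rho>0$. Its *double* is

$$\hat p(x,x',u)=p(x,u)\,p(x',u)/\rho(u).$$

Under $\hat p$, both $(x,u)$ and $(x',u)$ have law $p$. Feng (2026) also uses conditionally independent copies, given a different noisy observation, to bound the self-costs. With the observation $U$ we get an identity.

**Proposition 2.** *Let $p_X$ and $p_Y$ be the laws of $(X,U)$ and $(Y,U)$. Then*

$$S_\varepsilon(\alpha,\beta)=\tfrac\varepsilon2\big[\mathrm{KL}(\hat p_X|Q_\alpha)+\mathrm{KL}(\hat p_Y|Q_\beta)\big].\tag{9}$$

Doubling also measures the convexity of the negentropy.

**Proposition 3.** *Let $\alpha=\sum_it_i\alpha_i$ be a finite mixture of finitely supported measures, with $t_i>0$. Then*

$$\sum_it_iF_\varepsilon(\alpha_i)-F_\varepsilon(\alpha)\ \ge\ \frac\varepsilon2\sum_it_i\,\mathrm{KL}(\alpha_i^\varepsilon|\alpha^\varepsilon).$$

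### 2.3 Proof of the theorem

**Lower bounds.** We push $Q_\alpha$ and $\hat p_X$ forward by the map

$$(x,x',u)\longmapsto(x',z),\qquad z=u-x.$$

The point $z$ is the reflection of $x$ through $u/2$. By (8), the image of $Q_\alpha$ is $\alpha(x')\gamma(z-x')$.

Under $\hat p_X$, the variable $x'$ has law $\alpha$, and $z$ has the law of $U-X=Y+N$, which is $\beta^\varepsilon$. The image of $\hat p_X$ can thus be written $\alpha(x')r_{x'}(z)$, with probability densities $r_{x'}$ such that $\sum_{x'}\alpha(x')r_{x'}=\beta^\varepsilon$. By data processing,

$$\mathrm{KL}(\hat p_X|Q_\alpha)\ \ge\ \sum_{x'}\alpha(x')\,\mathrm{KL}\big(r_{x'}\,\big|\,\gamma(\cdot-x')\big).$$

By joint convexity of KL, the right side is at least $\mathrm{KL}(\beta^\varepsilon|\alpha^\varepsilon)$. By Talagrand's inequality with variance $\varepsilon/2$, it is also at least

$$\frac1\varepsilon\sum_{x'}\alpha(x')\,W^2\big(r_{x'},\gamma(\cdot-x')\big)\ \ge\ \frac1\varepsilon W^2(\beta^\varepsilon,\alpha^\varepsilon).$$

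The same two bounds hold for $\mathrm{KL}(\hat p_Y|Q_\beta)$, with $\alpha$ and $\beta$ exchanged. With (9) and Proposition 1, this proves (2) and the first inequality of (1).

For the second one, let $(Z,Z')$ couple $\alpha^\varepsilon$ and $\beta^\varepsilon$. Jensen's inequality in each coordinate gives

$$\mathbb E\|Z-Z'\|^2\ \ge\ \Big\|\int x\,d(\alpha-\beta)(x)\Big\|^2=\tfrac12\|\alpha-\beta\|^2_{-C}.$$

**Convexity.** We have $S_\varepsilon(\alpha,\beta)=\mathrm{OT}_\varepsilon(\alpha,\beta)+F_\varepsilon(\alpha)+F_\varepsilon(\beta)$. The first term is convex in $\alpha$, as one sees by mixing plans and using the joint convexity of KL. Propositions 3 and 1 then give (3).

**Definiteness.** The Fourier transform of a Gaussian does not vanish. Hence $\alpha^\varepsilon$ determines the finite-dimensional marginals of $\alpha$, and therefore $\alpha$. So (2) implies positive definiteness, and (3) implies strict convexity.

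The equivalence (4) is proved in Section B.4. ∎

## 3 Sharpness

**Proposition 4.** *Theorem 1 is optimal in the following respects.*

1. *The constants in (1), (2) and (3) cannot be increased.*
2. *Let $C=|x-y|^2$ on $\mathbb R$ and $0<s<\varepsilon/2$. If the measures are blurred with $\gamma_s$, then (2) and the first inequality of (1) fail, whatever positive constant multiplies their right sides.*
3. *The equivalence (4) can fail if the balls are compact and $\varepsilon\kappa=2$. It can also fail if $\kappa=0$ and the balls are not compact.*
4. *On a finite space where $k_\varepsilon$ is only assumed positive and universal at the given $\varepsilon$, one can have $S_\varepsilon(\alpha,\beta)<\frac12\|\alpha-\beta\|^2_{-C}$.*

The examples are given in Section B.5.

## 4 Consequences

In this section, $C=\|x-y\|^2$ on a subset of $\mathbb R^D$.

**The geodesic Sinkhorn distance.** Let $\mathcal X$ be compact. We use two known facts about $d_\varepsilon$. It is a distance that metrizes the convergence in law (Lavenant et al., 2024). It is also a limit of chain energies (Lavenant et al., 2026):

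$$d_\varepsilon^2(\alpha,\beta)=\lim_{n\to\infty}\ \inf\Big\{n\sum_{j=0}^{n-1}S_\varepsilon(\nu_j,\nu_{j+1}):\ \nu_0=\alpha,\ \nu_n=\beta\Big\},\tag{10}$$

where the $\nu_j$ are probability measures on $\mathcal X$.

**Theorem 2.** *If $\mathcal X\subset\mathbb R^D$ is compact and convex, then for all probability measures $\alpha,\beta$ on $\mathcal X$,*

$$W(\alpha,\beta)-\sqrt{2\varepsilon D}\ \le\ W(\alpha^\varepsilon,\beta^\varepsilon)\ \le\ d_\varepsilon(\alpha,\beta)\ \le\ W(\alpha,\beta)+\sqrt{\varepsilon D/8}.$$

*In particular, $d_\varepsilon$ converges uniformly to the 2-Wasserstein distance as $\varepsilon\to0$.*

The proof is in Section B.6. The lower bound needs (1) to have constant one and no additive error, since an error would accumulate along the chain.

**Control of a Gaussian MMD.** The densities $p,q$ of $\alpha^\varepsilon,\beta^\varepsilon$ are bounded by $(\pi\varepsilon)^{-D/2}$, so $(p-q)\log(p/q)\ge(\pi\varepsilon)^{D/2}(p-q)^2$. Moreover, $\int(p-q)^2=(2\pi\varepsilon)^{-D/2}\|\alpha-\beta\|^2_{k_{2\varepsilon}}$. Thus (2) gives, on all of $\mathcal P_C$,

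$$S_\varepsilon(\alpha,\beta)\ \ge\ 2^{-1-D/2}\,\varepsilon\,\|\alpha-\beta\|^2_{k_{2\varepsilon}}.$$

**Sample complexity.** Let $\hat\alpha_n$ be the empirical measure of $n$ independent samples of $\alpha$. If $\alpha$ has compact support, then $\mathbb E\,S_\varepsilon(\hat\alpha_n,\alpha)=O(1/n)$ (del Barrio et al., 2022). This rate does not extend to sub-Gaussian measures.

**Corollary 1.** *For every $\varepsilon>0$ and $b>1/2$, there is a sub-Gaussian law $\alpha$ on $\mathbb R$ such that $\limsup_nn^b\,\mathbb E\,S_\varepsilon(\hat\alpha_n,\alpha)=\infty$.*

*Proof.* For $K>\sigma>0$, Block et al. (2022, Theorem 2) construct a $K$-sub-Gaussian law $\alpha$ and a sequence $\delta_n\to0$ such that

$$\limsup_nn^{a+\delta_n}\,\mathbb E\,W(\hat\alpha_n*\gamma_{\sigma^2},\alpha*\gamma_{\sigma^2})>0,\qquad a=\frac{(\sigma^2+K^2)^2}{4(\sigma^4+K^4)}.$$

Take $\sigma^2=\varepsilon/2$ and $K$ so large that $2a<b$. Then apply (1) and Jensen's inequality. ∎

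## 5 Conclusion

A small Sinkhorn loss certifies that two measures are close, in transport distance and in relative entropy, once they are blurred at the scale $\sqrt{\varepsilon/2}$. The guarantee depends on neither the dimension nor the supports, and no bound of this form holds at a finer scale. Our argument rests on the Gaussian identity (7). We do not know what should replace it when $k_\varepsilon$ is positive at only one value of $\varepsilon$.

## References

- Aubin-Frankowski, P.-C., Ehrlacher, V., and Todeschi, G. (2026). Debiasing optimal transport: classical and entropic. Preprint (cited from memory, not used in the proofs).
- Block, A., Jia, Z., Polyanskiy, Y., and Rakhlin, A. (2022). Rate of convergence of the smoothed empirical Wasserstein distance. arXiv:2205.02128.
- Bobkov, S., Gentil, I., and Ledoux, M. (2001). Hypercontractivity of Hamilton–Jacobi equations. *J. Math. Pures Appl.*, 80.
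- del Barrio, E., González-Sanz, A., Loubes, J.-M., and Niles-Weed, J. (2022). An improved central limit theorem and fast convergence rates for entropic transportation costs. arXiv:2204.09105.
- Dupuis, P. and Ellis, R. (1997). *A Weak Convergence Approach to the Theory of Large Deviations*. Wiley.
- Eckstein, S. and Nutz, M. (2022). Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm. *SIAM J. Math. Anal.*, 54.
- Feng, A. X. (2026). Long-time error bounds for the Sinkhorn Wasserstein gradient flow. arXiv:2611.38478.
- Feydy, J., Séjourné, T., Vialard, F.-X., Amari, S., Trouvé, A., and Peyré, G. (2019). Interpolating between optimal transport and MMD using Sinkhorn divergences. *AISTATS*. arXiv:1810.08278.
- Genevay, A., Peyré, G., and Cuturi, M. (2018). Learning generative models with Sinkhorn divergences. *AISTATS*.
- Goldfeld, Z. and Greenewald, K. (2020). Gaussian-smoothed optimal transport: metric structure and statistical efficiency. *AISTATS*.
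- Janati, H., Cuturi, M., and Gramfort, A. (2020). Debiased Sinkhorn barycenters. *ICML*. arXiv:2006.02575.
- Lavenant, H., Luckhardt, J., Mordant, G., Schmitzer, B., and Tamanini, L. (2024). The Riemannian geometry of Sinkhorn divergences. arXiv:2405.04987.
- Lavenant, H., Luckhardt, J., and Schmitzer, B. (2026). Approximation and computation of the geodesic Sinkhorn distance. arXiv:2610.02007.
- Léonard, C. (2013). A survey of the Schrödinger problem and some of its connections with optimal transport. arXiv:1308.0215.
- Minh, H. Q. (2021). Convergence and finite sample approximations of entropic regularized Wasserstein distances in Gaussian and RKHS settings. arXiv:2101.01429.
- Mordant, G. and Xu, L. (2026). Convergence of the Sinkhorn Riemannian metric for finitely supported measures. arXiv:2609.14651.
- Ramdas, A., García Trillos, N., and Cuturi, M. (2017). On Wasserstein two-sample testing and related families of nonparametric tests. *Entropy*, 19.
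- Schoenberg, I. J. (1938). Metric spaces and positive definite functions. *Trans. Amer. Math. Soc.*, 44.
- Séjourné, T., Feydy, J., Vialard, F.-X., Trouvé, A., and Peyré, G. (2019). Sinkhorn divergences for unbalanced optimal transport. arXiv:1910.12958.
- Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.*, 6.
- Villani, C. (2009). *Optimal Transport: Old and New*. Springer.

## A Standard results

### A.1 Relative entropy

For probability measures on a Polish space, KL is nonnegative, jointly convex and jointly weakly lower semicontinuous. It does not increase when both arguments are sent through the same Markov kernel (*data processing*). It satisfies the Gibbs inequality

$$\int f\,dP-\mathrm{KL}(P|Q)\le\log\int e^f\,dQ\qquad\text{for }f\in L^1(P).$$

See Dupuis and Ellis (1997). We write $I(X;Y)$ for the relative entropy of the law of $(X,Y)$ with respect to the product of its marginals.

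### A.2 Wasserstein distance

Gluing couplings shows that $W$ satisfies the triangle inequality, and mixing them shows that $W^2$ is jointly convex. On a complete separable metric space, convergence for $W$ is equivalent to weak convergence together with convergence of second moments (Villani, 2009, Theorem 6.9).

The inequality of Talagrand (1996) states that, for every law $r$ on $\mathbb R^D$,

$$W^2\big(r,\mathcal N(x,sI_D)\big)\le2s\,\mathrm{KL}\big(r\,\big|\,\mathcal N(x,sI_D)\big).$$

## B Proofs

### B.1 Proof of Proposition 1

Let $(X,Y)$ couple $\alpha$ and $\beta$. Let $(X',X)$ be a $W$-optimal coupling of $\alpha'$ and $\alpha$, with $X'$ independent of $Y$ given $X$. Data processing gives $I(X';Y)\le I(X;Y)$. By Minkowski's inequality,

$$\big(\mathbb E\|X'-Y\|^2+\varepsilon I(X';Y)\big)^{1/2}\le\big(\mathbb E\|X-Y\|^2+\varepsilon I(X;Y)\big)^{1/2}+W(\alpha,\alpha').$$

This proves the Lipschitz bound, so $S_\varepsilon$ is jointly continuous for $W$.

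Measures with finite support in $\bigcup_D\mathbb R^D$ are $W$-dense among the measures on $\ell^2$ with a finite second moment. Suppose that $W(\alpha_n,\alpha)\to0$. Using the same noise for both measures gives $W(\alpha_n^\varepsilon,\alpha^\varepsilon)\le W(\alpha_n,\alpha)\to0$, and in particular $\alpha_n^\varepsilon\rightharpoonup\alpha^\varepsilon$ on $\mathbb R^{\mathbb N}$. The first inequality of (1) thus passes to the limit by the triangle inequality. Inequalities (2) and (3) do so by lower semicontinuity of KL. ∎

### B.2 Proof of Proposition 2

Let $p(x,u)$ be a density with marginals $\alpha$ and $\rho$, such that each $p(x,\cdot)$ is a finite positive combination of translates of $\gamma$. Set

$$L_p(x,u)=\log\frac{p(x,u)}{\sqrt{\rho(u)}\,\mu_\alpha(x)\,g(x,u)}.$$

This function grows at most quadratically in $u$, so it is $p$-integrable. By (8), $\log(\hat p/Q_\alpha)=L_p(x,u)+L_p(x',u)$. Hence

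$$\mathrm{KL}(\hat p|Q_\alpha)=2\,\mathbb E_p[L_p].\tag{11}$$

By (7), the density of $(X,Y,U)$ is $a(x)g(x,u)\,b(y)g(y,u)$, which factorizes for each $u$. If $\rho$ is the density of $U$, we therefore have

$$\pi(x,y)\,\gamma(u-x-y)=p_X(x,u)\,p_Y(y,u)/\rho(u).$$

Divide by $\mu_\alpha(x)g(x,u)\mu_\beta(y)g(y,u)$ and use (7) again:

$$\log\frac{\pi(x,y)}{\mu_\alpha(x)k_\varepsilon(x,y)\mu_\beta(y)}=L_{p_X}(x,u)+L_{p_Y}(y,u).$$

Here $L_{p_Y}$ is defined with $\beta$ in place of $\alpha$. Taking expectations at $(X,Y,U)$ and applying (6) and (11) gives (9). ∎

### B.3 Proof of Proposition 3

Let $p$ and $\rho$ be the $(x,u)$-marginal and the $u$-marginal of $Q_\alpha$. By (8),

$$p(x,u)=\mu_\alpha(x)g(x,u)\sqrt{\rho(u)}\qquad\text{and}\qquad Q_\alpha=\hat p.$$

Set $p_i(x,u)=\frac{\alpha_i(x)}{\alpha(x)}p(x,u)$. Its first marginal is $\alpha_i$, and we call its second marginal $\rho_i$. Applying (11) on the support of $\alpha_i$ gives

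$$0\le\mathrm{KL}(\hat p_i|Q_{\alpha_i})=2\sum_x\alpha_i(x)\log\frac{\alpha_i(x)\mu_\alpha(x)}{\alpha(x)\mu_{\alpha_i}(x)}-\mathrm{KL}(\rho_i|\rho).$$

By (5), this reads

$$F_\varepsilon(\alpha_i)-\varepsilon\sum_x\alpha_i(x)\log\frac{\alpha(x)}{\mu_\alpha(x)}\ \ge\ \frac\varepsilon2\,\mathrm{KL}(\rho_i|\rho).\tag{12}$$

Now consider the two laws $\frac{\alpha_i(x)}{\alpha(x)}Q_\alpha(x,x',u)$ and $Q_\alpha(x,x',u)$. Their $(x',u)$-marginals are $\frac{\rho_i(u)}{\rho(u)}p(x',u)$ and $p(x',u)$, whose relative entropy is $\mathrm{KL}(\rho_i|\rho)$. By the first expression in (8), the variable $u-x'$ has law $\alpha_i^\varepsilon$ under the first law and $\alpha^\varepsilon$ under the second. Data processing gives

$$\mathrm{KL}(\rho_i|\rho)\ge\mathrm{KL}(\alpha_i^\varepsilon|\alpha^\varepsilon).$$

Insert this in (12), multiply by $t_i$ and sum over $i$. By (5), the subtracted terms add up to $F_\varepsilon(\alpha)$. ∎

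### B.4 Proof of the metrization property

Since $\Phi$ is a homeomorphism on each compact set $B_R$, the distance $\sqrt C$ is complete and induces the topology of $\mathcal X$. We identify $\mathcal X$ with $\Phi(\mathcal X)$. The right side of (4) then means that $W(\alpha_n,\alpha)\to0$, and it implies the left side by Proposition 1.

Conversely, assume that $S_\varepsilon(\alpha_n,\alpha)\to0$.

**A bound on self-costs.** Choose $\kappa<\lambda<2/\varepsilon$ and set $\theta=\varepsilon\lambda/2<1$. For $j\ge1$, partition the shell $\{j-1\le\|x\|<j\}$ into at most $\mathrm{cov}(j)$ Borel cells $A$ of diameter at most $2$. Set $r_A=j-1$ for these cells. Since $\lambda>\kappa$, the sum $\Lambda=\sum_Ae^{-\lambda r_A^2}$ is finite.

For $\nu\in\mathcal P_C$, use the plan $\sum_A\nu|_A\otimes\nu|_A/\nu(A)$, where null cells are omitted. The relative entropy of $(\nu(A))_A$ with respect to $(e^{-\lambda r_A^2}/\Lambda)_A$ is nonnegative. Hence, with $K=4+\varepsilon\log\Lambda$,

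$$\mathrm{OT}_\varepsilon(\nu,\nu)\le4+\varepsilon\sum_A\nu(A)\log\frac1{\nu(A)}\le K+2\theta\,m(\nu).\tag{13}$$

**Weak convergence.** Write $m_n=m(\alpha_n)$ and $m=m(\alpha)$. By (13),

$$S_\varepsilon(\alpha_n,\alpha)\ge(\sqrt{m_n}-\sqrt m)^2-\theta(m_n+m)-K.$$

So $(m_n)$ is bounded and $(\alpha_n)$ is tight. By (2) and lower semicontinuity, every weak limit point $\bar\alpha$ satisfies $\bar\alpha^\varepsilon=\alpha^\varepsilon$. Thus $\alpha_n\rightharpoonup\alpha$.

Pass to any subsequence along which $m_n$ converges. Its limit is $m+\Delta$ with $\Delta\ge0$, and it remains to show that $\Delta=0$.

**The cross term.** Let $(X_n,Y_n)$ be optimal for $\mathrm{OT}_\varepsilon(\alpha_n,\alpha)$ up to $1/n$. Along a further subsequence, it converges in law to a coupling $(X,Y)$ of $\alpha$ with itself. The variables $\langle X_n,Y_n\rangle$ are uniformly integrable by the Cauchy–Schwarz inequality, because $(m_n)$ is bounded and every $Y_n$ has law $\alpha$. Therefore $\mathbb E\|X_n-Y_n\|^2\to\mathbb E\|X-Y\|^2+\Delta$. Lower semicontinuity of KL gives

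$$\liminf_n\mathrm{OT}_\varepsilon(\alpha_n,\alpha)\ge\mathrm{OT}_\varepsilon(\alpha,\alpha)+\Delta.\tag{14}$$

**The self term.** Fix $R$ with $\alpha(B_R)>0$ and $\alpha(\|x\|=R)=0$. Write $\alpha_n=(1-t_n)\alpha_n'+t_n\alpha_n''$, where $\alpha_n'$ and $\alpha_n''$ are the conditional laws on $B_R$ and on its complement. The second term is omitted if $t_n=0$. Mixing self-plans of the two pieces and using (13), we get

$$\mathrm{OT}_\varepsilon(\alpha_n,\alpha_n)\le(1-t_n)\mathrm{OT}_\varepsilon(\alpha_n',\alpha_n')+Kt_n+2\theta\int_{B_R^c}\|x\|^2d\alpha_n+\varepsilon H(t_n),$$

where $H(t)=-t\log t-(1-t)\log(1-t)$.

As $n\to\infty$, we have $t_n\to\alpha(B_R^c)$ and $W(\alpha_n',\alpha(\cdot|B_R))\to0$. The integral tends to $\Delta+\int_{B_R^c}\|x\|^2d\alpha$. Letting $n\to\infty$ and then $R\to\infty$, Proposition 1 gives

$$\limsup_n\mathrm{OT}_\varepsilon(\alpha_n,\alpha_n)\le\mathrm{OT}_\varepsilon(\alpha,\alpha)+2\theta\Delta.\tag{15}$$

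By (14) and (15), $0=\lim_nS_\varepsilon(\alpha_n,\alpha)\ge(1-\theta)\Delta$. Hence $\Delta=0$. ∎

### B.5 Proof of Proposition 4

For the quadratic cost, expanding the square and applying the Gibbs inequality gives

$$S_\varepsilon(\alpha,\delta_0)=\sup_{X,X'\sim\alpha}\Big\{\mathbb E\langle X,X'\rangle-\frac\varepsilon2I(X;X')\Big\}\le\frac\varepsilon2\log\iint e^{2\langle x,x'\rangle/\varepsilon}\,d\alpha\,d\alpha.\tag{16}$$

**1. Constants.** For $\alpha=\delta_x$ and $\beta=\delta_y$, all sides of (1) and (2) equal $C(x,y)$.

In (3), take $\alpha_0=\beta=\delta_0$, $\alpha_1=\delta_R$ and $t=\frac12$, with the quadratic cost on $\mathbb R$. The left side is $\frac12\mathrm{OT}_\varepsilon(\alpha_t,\alpha_t)$, which the diagonal plan bounds by $\frac\varepsilon2\log2$. The right side tends to $\frac\varepsilon2\log2$ as $R\to\infty$.

**2. Variance.** By Talagrand's inequality, it suffices to rule out a bound $S_\varepsilon(\alpha,\delta_0)\ge c\,W^2(\alpha*\gamma_s,\gamma_s)$ with $c>0$. Suppose that it holds, and take $\alpha=(1-t)\delta_0+t\delta_R$. By (16),

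$$w_t:=W(\alpha*\gamma_s,\gamma_s)\le A\,t\,e^{R^2/\varepsilon},\qquad A=\sqrt{\varepsilon/(2c)}.$$

Let $Z\sim\gamma_s$ and $\varphi\in C_c^\infty(\mathbb R)$. A Taylor expansion along an optimal coupling gives

$$t\,\mathbb E[\varphi(Z+R)-\varphi(Z)]\le\|\varphi'\|_{L^2(\gamma_s)}\,w_t+\tfrac12\|\varphi''\|_\infty\,w_t^2.$$

Dividing by $t$ and letting $t\to0$, we get

$$\mathbb E[\varphi(Z+R)-\varphi(Z)]\le A\,e^{R^2/\varepsilon}\,\|\varphi'\|_{L^2(\gamma_s)}.$$

Smooth cutoffs extend this inequality to $\varphi(z)=e^{Rz/s}$, for which it reads

$$2\sinh\frac{R^2}{2s}\le\frac{AR}s\,e^{R^2/\varepsilon}.$$

Since $2s<\varepsilon$, this is false for large $R$.

**3. Metrization.** Take orthonormal vectors $e_{n,i}\in\ell^2$ for $n\ge1$ and $1\le i\le M_n:=\lceil ne^{2n/\varepsilon}\rceil$. Let $\mathcal X$ consist of $o=0$ and the points $\sqrt n\,e_{n,i}$. Its balls are finite. For $R^2\ge2$,

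$$M_{\lfloor R^2\rfloor}\le\mathrm{cov}(R)\le1+\sum_{n\le R^2}M_n,$$

so $\kappa=2/\varepsilon$. Let $\alpha_n$ be uniform on the points of norm $\sqrt n$. These measures escape to infinity, yet (16) gives $S_\varepsilon(\alpha_n,\delta_0)\le\frac\varepsilon2\log(1+1/n)\to0$.

Next, let $\mathcal X$ be the closed unit ball of $\ell^2$, so that $\kappa=0$. Let $\alpha_n$ be uniform on $n$ orthonormal vectors. Then $\alpha_n$ does not converge weakly to $\delta_0$, yet $S_\varepsilon(\alpha_n,\delta_0)\le\frac\varepsilon2\log(1+e^{2/\varepsilon}/n)\to0$.

**4. A single value of $\varepsilon$.** Let $\varepsilon=1$, $\mathcal X=\{\pm\frac14,\pm\frac12\}$ and $C=-\log k$, where

$$k(x,y)=\frac{1+xy}{\sqrt{(1+x^2)(1+y^2)}}.$$

Adding $f(x)+f(y)$ to the cost changes neither $S_1$ nor $\|\alpha-\beta\|^2_{-C}$, so we may compute both with the cost $-\log(1+xy)$. For centered measures $\nu,\nu'$, the measure $(1+xy)\,\nu\otimes\nu'$ is a coupling, and the objective is the relative entropy with respect to it. Its minimum is zero, so $S_1$ vanishes on all pairs of centered measures.

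Let $\alpha=\frac23\delta_{-1/4}+\frac13\delta_{1/2}$, and let $\beta$ be its mirror image. Both are centered, and their even moments agree. Expanding the logarithm gives

$$\|\alpha-\beta\|^2_{-C}=\sum_{j\text{ odd}}\frac4j\Big(\int x^j\,d\alpha\Big)^2>0=S_1(\alpha,\beta).$$

Finally, replace $k$ by $(1-\eta)k+\eta\mathbf 1_{x=y}$. This kernel is strictly positive definite, hence universal. Both sides are continuous in the cost, so $S_1<\frac12\|\alpha-\beta\|^2_{-C}$ still holds for small $\eta>0$. ∎

### B.6 Proof of Theorem 2

**Lower bounds.** The first inequality follows from the triangle inequality and the bound $W(\alpha,\alpha^\varepsilon)\le\sqrt{\varepsilon D/2}$ in $\mathbb R^D$. For any chain in (10), inequality (1) and the Cauchy–Schwarz inequality give

$$n\sum_jS_\varepsilon(\nu_j,\nu_{j+1})\ge\Big(\sum_jW(\nu_j^\varepsilon,\nu_{j+1}^\varepsilon)\Big)^2\ge W^2(\alpha^\varepsilon,\beta^\varepsilon).$$

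This proves the second inequality.

**Lifting to a geodesic.** Since $d_\varepsilon$ and $W$ are weakly continuous, it suffices to prove the upper bound for finitely supported measures. Let $\lambda$ be the law of a $W$-optimal coupling $(X_0,X_1)$ of $\alpha$ and $\beta$. Set $V=X_1-X_0$ and $w^2=\mathbb E\|V\|^2=W^2(\alpha,\beta)$. Let $\nu_t$ be the law of $X_t=X_0+tV$, which is carried by $\mathcal X$ by convexity. Then

$$\mathrm{OT}_\varepsilon(\nu_s,\nu_t)=\min_\Pi\ \mathbb E_\Pi\|X_s-X_t'\|^2+\varepsilon\,\mathrm{KL}(\Pi|\lambda\otimes\lambda),\tag{17}$$

where $\Pi$ couples $\lambda$ with itself and primes refer to the second copy. Indeed, "$\le$" follows from data processing. For "$\ge$", a plan with density $\psi$ with respect to $\nu_s\otimes\nu_t$ lifts to $\Pi=\psi(X_s,X_t')\,\lambda\otimes\lambda$, with the same objective.

Let $\phi(t)=\mathrm{OT}_\varepsilon(\nu_t,\nu_t)$. For $s=t$, the unique minimizer $\Pi_t$ of (17) is the lift of $\pi_{\nu_t}$. It is symmetric and positive on the finite set $(\operatorname{supp}\lambda)^2$, and the objective has a positive definite Hessian at $\Pi_t$. By the implicit function theorem, $\phi$ is smooth, with

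$$\phi'(t)=2\,\mathbb E_{\Pi_t}\langle X_t-X_t',V-V'\rangle.$$

**A bound on $\phi'$.** We use the estimate $\mathbb E_{\Pi_t}\|X_t-X_t'\|^2\le\varepsilon D/2$, which also appears in Feng (2026). To prove it, note that $(\frac{\varepsilon D}2-\|z\|^2)e^{-\|z\|^2/\varepsilon}$ is a negative multiple of the Laplacian of a Gaussian. Its Fourier transform is nonnegative, so its integral at $z=x-x'$ against $\mu_{\nu_t}\otimes\mu_{\nu_t}$ is nonnegative. This is the claimed estimate, and it gives

$$|\phi'(t)|\le4w\sqrt{\varepsilon D/2}.$$

**Upper bound.** Use $\Pi_t$ as a competitor in (17) for the pair $(\nu_{t-h},\nu_{t+h})$. We have

$$X_{t-h}-X_{t+h}'=(X_t-X_t')-h(V+V').$$

The two terms are orthogonal in $L^2(\Pi_t)$, because exchanging the copies changes the sign of the first and fixes the second. Since $\mathbb E\|V+V'\|^2\le4w^2$,

$$S_\varepsilon(\nu_{t-h},\nu_{t+h})\le4h^2w^2+\phi(t)-\tfrac12\phi(t-h)-\tfrac12\phi(t+h).$$

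The right side equals $4h^2w^2-\frac{h^2}2\phi''(t)+O(h^3)$, uniformly in $t$. Take $h=1/(2n)$ and sum along the chain $(\nu_{j/n})_{j=0}^n$. By (10),

$$d_\varepsilon^2(\alpha,\beta)\le w^2-\frac18\int_0^1\phi''(t)\,dt\le w^2+w\sqrt{\varepsilon D/2}\le\Big(w+\sqrt{\varepsilon D/8}\Big)^2.\qquad∎$$
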